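\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[1]{\par\medskip\noindent{\it - #1}}

\begin{document}

\title[Monotone transport maps under a cone condition]{Regularity of monotone transport maps\\ under a cone condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the potential of a monotone transport map is strictly convex if the source measure is doubling in the interior of its support and the target measure satisfies a cone condition. The supports may be unbounded and nonconvex, and the densities may vanish arbitrarily fast at the boundary. It follows that the monotone map between any two log-concave densities is a diffeomorphism. The same estimate shows that, in every dimension, the potential of the transport from a bounded Lipschitz domain onto a bounded convex one is of class $C^{1,\alpha}\cap W^{2,1+\epsilon}$ up to the boundary, provided the densities are bounded away from zero and infinity.
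\end{abstract}

\maketitle

Let $X,Y\subset\R^n$ be open sets, possibly unbounded. Throughout this note $d\mu=F\,dx$ and $d\nu=G\,dy$ are probability measures whose densities vanish outside $X$ and $Y$ respectively, and satisfy
\begin{equation}\label{standing}
F,1/F\in L^\infty_{\rm loc}(X),\qquad G,1/G\in L^\infty_{\rm loc}(Y).
\end{equation}
We write $T=\nabla u$ for the \emph{Brenier--McCann map} from $\mu$ to $\nu$ \cite{McC}. Thus $u:\R^n\to\R\cup\{+\infty\}$ is convex and lower semicontinuous, and $T_\#\mu=\nu$.

Suppose first that the domains are bounded and that the densities are bounded away from zero and infinity on them. Caffarelli proved that $u$ is strictly convex and locally $C^{1,\alpha}$ in $X$ when $Y$ is convex \cite{C92}, and that $u\in C^{1,\alpha}(\overline X)$ when $X$ is convex as well \cite{C92b}. Cordero-Erausquin and Figalli \cite[Theorem 1]{CF} extended the interior result to unbounded domains. For $n\ge3$ they ask that $F,1/F$ and $G,1/G$ be bounded on bounded subsets of $X$ and $Y$, that $|\partial X|=0$, and that either $X=\R^n$, or $Y$ is bounded, or $X$ is locally uniformly convex. They also show that \eqref{standing} alone is not sufficient. Figalli and Jhaveri \cite{FJ}, building on work of Jhaveri and Savin \cite{JS}, then treated every convex $Y$, assuming that both measures are doubling on ellipsoids up to the boundary of their supports.

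This doubling assumption leaves out two basic situations. It forces small balls to have at least polynomial mass, so it fails for a log-concave density as simple as $ce^{-1/x}$ on $(0,1)$. It also fails in general for the uniform measure on a nonconvex set, such as an L-shaped polygon. Our purpose is to:
\begin{enumerate}
\item let the densities degenerate at the boundary at any rate;
\item obtain strict convexity without convexity of $Y$;
\item obtain regularity up to the boundary without convexity of $X$.
\end{enumerate}

In what follows ellipsoids are closed and have nonempty interior, $tE$ is the dilation of an ellipsoid $E$ about its center, and $[s,t]e:=\{\sigma e: s\le\sigma\le t\}$.

\begin{defi}
Let $\lambda$ be a Borel probability measure on $\R^n$.
\begin{enumerate}
\item[(a)] $\lambda$ is \emph{doubling on} a set $A$ if for every $R>0$ there is $C$ such that
$$0<\lambda(2E)\le C\lambda(E)$$
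for all ellipsoids $E\subset B_R$ centered in $A$. It is \emph{doubling inside} an open set if it is doubling on each compact subset. As in \cite{FJ}, it is \emph{locally doubling} if it is doubling on $\spt\lambda$.
\item[(b)] $\lambda$ satisfies the \emph{cone condition} if for every $p\in\spt\lambda$ there are $\rho_p,C_p>0$ and a nonempty open set $\Gamma_p\subset\mathbb S^{n-1}$ such that
$$\lambda(E)\le C_p\,\lambda\bigl(E+[t,2t]e\bigr)$$
for all ellipsoids $E\subset B_{\rho_p}(p)$ centered in $\spt\lambda$, all $e\in\Gamma_p$, and all $t\in(0,\rho_p)$.
\end{enumerate}
\end{defi}

The cone condition says that a set does not lose most of its mass when it is swept inwards. It says nothing about the decay of the measure in outward directions. Both properties are easy to check in practice.

\begin{lem}\label{examples}
Assume \eqref{standing}. Then $\mu$ is doubling inside $X$ in each of the following cases:
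\begin{enumerate}
\item[(a1)] $F\in L^\infty(X\cap B_R)$ for every $R>0$;
\item[(a2)] $X\ne\R^n$ is convex and $F\le\omega(\dist(\cdot,\partial X))$, with $\omega$ nonincreasing and $\int_0^1\omega<\infty$;
\item[(a3)] $\mu$ is locally doubling.
\end{enumerate}
The measure $\nu$ satisfies the cone condition in each of the following cases:
\begin{enumerate}
\item[(b1)] $Y$ has locally Lipschitz boundary and $G,1/G\in L^\infty(Y\cap B_R)$ for every $R>0$;
\item[(b2)] $Y$ is convex, and $G$ is bounded and has convex superlevel sets;
\item[(b3)] $Y$ is convex and $\nu$ is locally doubling.
\end{enumerate}
\end{lem}

We can now state the interior result.

\begin{theo}\label{main}
Assume \eqref{standing}, that $\mu$ is doubling inside $X$, and that $\nu$ satisfies the cone condition.
\begin{enumerate}
\item[(i)] The potential $u$ is strictly convex in $X$. In fact, given $X'\subset\subset X$, there are $c,N>0$ such that
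\begin{equation}\label{growth}
u(x)\ge u(x_0)+y_0\cdot(x-x_0)+c\min\{1,|x-x_0|\}^N\qquad\forall\,x\in\R^n
\end{equation}
whenever $x_0\in X'$ and $y_0\in\partial u(x_0)$.
\item[(ii)] If $Y$ is convex, then $T$ is a homeomorphism of $X$ onto an open set $T(X)\subset Y$ with $|Y\setminus T(X)|=0$, and $T(X)=Y$ when $X=\R^n$. On each $X'\subset\subset X$ we have $u\in C^{1,\alpha}\cap W^{2,1+\epsilon}$ for some $\alpha,\epsilon>0$.
\item[(iii)] If $Y$ is convex, $F\in C^{k,\beta}_{\rm loc}(X)$ and $G\in C^{k,\beta}_{\rm loc}(Y)$, with $k\ge0$ and $0<\beta<1$, then this homeomorphism is a $C^{k+1,\beta}_{\rm loc}$ diffeomorphism.
\end{enumerate}
\end{theo}

\begin{rem}
Cases (a1) and (b1) contain \cite[Theorem 1]{CF} for $n\geq 3$, with no condition on $X$ and no lower bound on $F$ near $\partial X$ (for $n=2$ see Remark \ref{plane}). Cases (a3) and (b3) are the setting of \cite{FJ}.

Pogorelov's example shows that strict convexity can fail for a nonconvex target (see \cite[Section 1]{FJ}), and for rough targets it can fail on a set of dimension arbitrarily close to $n-1$ \cite{McR}. By (i), this does not happen for Lipschitz targets. To our knowledge, when $n\ge3$, even for general smooth targets strict convexity was known only outside a small exceptional set \cite{FK,Mo,CLLLW}.
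\end{rem}

\begin{rem}\label{duality}
The Legendre transform $u^*$ is a potential for the transport from $\nu$ to $\mu$. So if both domains are convex and the hypotheses of Theorem \ref{main} hold in both directions, then also $\nabla u^*(Y)\subset X$, and hence $T(X)=Y$.
\end{rem}

A log-concave probability density is bounded, and it is positive and locally Lipschitz in the interior of its support. Thus (a1), (b2) and Remark \ref{duality} give:

\begin{cor}
The Brenier--McCann map between any two log-concave probability densities on $\R^n$ is a diffeomorphism between the interiors of their supports, of class $C^{1,\beta}_{\rm loc}$ for every $\beta<1$. It is smooth if the densities are smooth in these interiors.
\end{cor}

Our second theorem concerns the boundary.

\begin{theo}\label{global}
Assume \eqref{standing}, with $X$ bounded and $Y$ convex.
\begin{enumerate}
\item[(i)] If $\mu$ satisfies the cone condition and $\nu$ is locally doubling, then $u\in C^1(X)$ and, for every $R>0$, $T$ is uniformly H\"older continuous on $\{x\in X:|T(x)|<R\}$.
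\item[(ii)] If $X$ has Lipschitz boundary, $Y$ is bounded, $F,1/F\in L^\infty(X)$ and $G,1/G\in L^\infty(Y)$, then
$$u\in C^{1,\alpha}(\overline X)\cap W^{2,1+\epsilon}(X)\qquad\text{for some }\alpha,\epsilon>0.$$
\end{enumerate}
\end{theo}

\begin{rem}
For bounded convex $X$ and $Y$, the H\"older estimate is due to Caffarelli \cite{C92b} and, for doubling densities, to Jhaveri and Savin \cite{JS}. The Sobolev estimate is due to Savin and Yu \cite{SY}. The results we know for nonconvex sources concern special geometries. They give $C^{1,\alpha}$ estimates for a convex set with finitely many convex holes \cite{AC}, Sobolev estimates for certain planar domains of that type \cite{MoR} and for planar polygons \cite{HL}, and higher regularity for small perturbations of convex domains \cite{CLW}.
\end{rem}

\begin{rem}
The appendix shows that, for every $n\ge3$:
\begin{enumerate}
\item[$\bullet$] the condition $\int_0^1\omega<\infty$ in (a2) is necessary for Theorem \ref{main};
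\item[$\bullet$] an upper bound on $G$ cannot replace the cone condition, even if $Y$ is convex and $F$ is constant;
\item[$\bullet$] Lipschitz boundaries cannot be replaced by $C^{0,1-2/n}$ boundaries, either in Theorem \ref{main}(i) under (b1) or in Theorem \ref{global}(ii). So no H\"older exponent less than $1$ works in all dimensions.
\end{enumerate}
\end{rem}

We now collect the facts used in the proofs. We write $\dom(u)=\{u<+\infty\}$, $\partial u$ for the subdifferential, and $\mathscr M_u(A)=|\partial u(A)|$ for the Monge--Amp\`ere measure. The set $\partial u^*(y)$ consists of the minimizers of $x\mapsto u(x)-y\cdot x$, that is, of the points $x$ with $y\in\partial u(x)$. The convex sets $\dom(u)$ and $\dom(u^*)$ carry all the mass of $\mu$ and $\nu$, so they contain $X$ and $Y$ respectively. Since $T(x)\in\partial u(x)$ for $\mu$-a.e.\ $x$,
\begin{equation}\label{balance}
\mu(A)\le\nu(\partial u(A)),\qquad \nu(A)\le\mu(\partial u^*(A))\qquad\text{for every compact }A\subset\R^n.
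\end{equation}
Moreover,
\begin{equation}\label{closure}
\partial u(X)\subset\overline Y\qquad\text{if $Y$ is convex}.
\end{equation}
Indeed, for any $\xi$ we have $\partial_\xi u\le\sup_{y\in Y}y\cdot\xi$ a.e.\ in $X$, and this bound passes to small difference quotients, hence to subgradients.

We shall use the following interior theory (see also \cite[Chapter 4]{F}). Let $f$ be a convex function on a convex open set $U$, with $\lambda_1\,dx\le\mathscr M_f\le\lambda_2\,dx$ for some positive constants $\lambda_1,\lambda_2$.
\begin{enumerate}
\item[(R1)] If $f$ is strictly convex, then $f\in C^{1,\alpha}_{\rm loc}\cap W^{2,1+\epsilon_0}_{\rm loc}$, where $\alpha,\epsilon_0>0$ depend only on $n,\lambda_1,\lambda_2$ \cite{C91,DFS,Sch}. If moreover the density of $\mathscr M_f$ is $C^{k,\beta}_{\rm loc}$, then $f\in C^{k+2,\beta}_{\rm loc}$, by \cite{C90} and Schauder theory.
\item[(R2)] If $B_1\subset U\subset B_n$, $f\in C(\overline U)$ and $f=0$ on $\partial U$, then for $U'\subset\subset U$ the norm $\|f\|_{W^{2,1+\epsilon_0}(U')}$ is bounded in terms of $n,\lambda_1,\lambda_2$ and $\dist(U',\partial U)$ \cite{DFS,Sch}.
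\end{enumerate}

Both theorems rest on the next estimate, which we apply once to $u$ and once to its Legendre transform. Here the measures need not have densities.

\begin{prop}\label{key}
Let $\mu,\nu$ be Borel probability measures, and let $u$ be a lower semicontinuous convex function satisfying \eqref{balance}. Let $\Omega$ be the interior of $\dom(u)$, $a\in\overline\Omega$, and $0<r\le1$. Assume that $u$ is $L$-Lipschitz on $\Omega\cap B_{2r}(a)$, that $\mu$ is doubling on $\Omega\cap B_{2r}(a)$, and that $\nu$ satisfies the cone condition. Then there are $c,N>0$ such that \eqref{growth} holds for all $x_0\in B_r(a)$ and $y_0\in\partial u(x_0)\cap\overline B_L$.
\end{prop}

The idea of comparing the mass of a section with the mass of its image is Caffarelli's \cite{C92}, and the chain of disjoint sets in Step 4 below is adapted from \cite{JS,FJ}. In those papers the doubling property of $\nu$ is what allows one to compare the image of a section with a small ellipsoid. We avoid it by working with a section that nearly maximizes a suitable combination of width, volume and height.

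\begin{proof}[Proof of Proposition \ref{key}]
We take $a=0$. No constant below depends on $x_0$ or $y_0$. The exponent $N\geq n+1$ is chosen in Step 4, and the numbered constants do not depend on it.

\step{Step 1: a finite set of directions.}
We claim that there are $\rho\in(0,1)$, $C_0\ge1$ and a finite set $\mathcal E\subset\mathbb S^{n-1}$ with the following property. For each $q\in\spt\nu\cap\overline B_L$ there is a basis $\mathcal E_q\subset\mathcal E$ of $\R^n$ such that every $e\in\mathcal E_q$ satisfies
\begin{equation}\label{cone}
\nu(E)\le C_0\,\nu(E+[t,2t]e)
\end{equation}
for all $t\in(0,\rho]$ and all ellipsoids $E\subset\overline B_\rho(q)$ centered at $q$, and also
\begin{equation}\label{coercive}
u(x)-q\cdot x\ge\rho|x|-C_0\qquad\text{whenever }x\cdot e\ge-2.
\end{equation}

Fix $p\in\spt\nu$. The cone condition, applied to small balls centered at $p$, shows that $\spt\nu$ meets $p+[t,2t]e$ for all $e\in\Gamma_p$ and $0<t<\rho_p$. By \eqref{balance}, $\spt\nu$ lies in the closure of $\dom(u^*)$. This convex set therefore contains the open set $\{p+te:e\in\Gamma_p,\ 0<t<\rho_p\}$, and so $u^*$ is finite and continuous there.

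Choose a basis of $\R^n$ in $\Gamma_p$ and $0<s<\min\{1,\rho_p\}$. There are $0<\sigma<\min\{1,\rho_p/2\}$ and $C$ such that $u^*\le C$ on $\overline B_{2\sigma}(p+se)$ for each $e$ in this basis. For $q\in B_\sigma(p)$ we get
$$u(x)\ge\sup_{|\xi|\le\sigma}(q+se+\xi)\cdot x-C=q\cdot x+s\,e\cdot x+\sigma|x|-C.$$
The claim follows by covering $\spt\nu\cap\overline B_L$ with finitely many such balls $B_\sigma(p)$.

For a nonempty compact set $S$ define
$$w_e(S):=\max_{x,x'\in S}e\cdot(x-x'),\qquad w(S):=\sum_{e\in\mathcal E}w_e(S).$$
Since $\mathcal E$ contains finitely many bases, there is $c_0>0$ such that, for all $S$ and $q$,
\begin{equation}\label{width}
w(S)\ge c_0\diam S,\qquad\max_{e\in\mathcal E_q}w_e(S)\ge c_0\,w(S).
\end{equation}

\step{Step 2: reduction to extremal sections.}
Choose $C_1\ge0$ such that $u(x)-y\cdot x\le C_1$ for $x\in\Omega\cap B_{2r}$ and $|y|\le L$, and set $R:=(C_0+C_1+2)/\rho>2$. For $|y|\le L$ and $h>0$ consider the compact convex set
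$$S(y,h):=\Bigl\{x\in\overline B_R:\ u(x)-y\cdot x\le h+\min_{x'\in\overline B_R}\bigl(u(x')-y\cdot x'\bigr)\Bigr\}.$$
The minimum is bounded below uniformly in $y$. Contracting a fixed ball of $\Omega\cap B_{2r}$ towards a minimum point, we find $c_1>0$ such that
\begin{equation}\label{inball}
S(y,h)\text{ contains a ball of radius }c_1h\qquad\text{if }h\le1.
\end{equation}
Let $\mathcal F$ be the set of pairs $(y,h)$ with $x_0\in S(y,h)$. It contains $(y_0,h)$ for all $h>0$. Define
$$\Phi(y,h):=\frac{w(S(y,h))^N\,|S(y,h)|}{h^{n+1}},$$
and call $(y,h)\in\mathcal F$ \emph{extremal} if $\Phi(y',h')\le2\Phi(y,h)$ for all $(y',h')\in\mathcal F$ with $h'\ge h$. We shall find $h_1\in(0,1)$, $C_2$ and $N$ such that
\begin{equation}\label{claim}
\text{every extremal pair with }h<h_1\text{ satisfies }w(S(y,h))\le C_2h.
\end{equation}

Let us check that this is enough. Since $N\ge n+1$, \eqref{claim} bounds $\Phi$ by a constant $C$ on all extremal pairs. For any $h_0>0$ the function $\Phi$ is bounded on $\mathcal F\cap\{h\ge h_0\}$, and a pair in this set at which $\Phi$ exceeds half of its supremum there is extremal. Hence $\Phi\le2C$ on the whole of $\mathcal F$. By \eqref{width} and \eqref{inball},
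$$\bigl(\diam S(y_0,h)\bigr)^N\le C'h\qquad\text{for }0<h\le1.$$
This gives \eqref{growth} for $|x-x_0|\le1$, and then for all $x$ by convexity.

\step{Step 3: a small ellipsoid carrying a definite part of the mass.}
Set
$$\tau:=\frac r{2R},\qquad\kappa:=1+\frac{4n}\tau,\qquad\Lambda:=2(\kappa+3)^{n+1},\qquad h_1:=\frac1{\kappa+2}.$$
Let $(y,h)$ be extremal with $h<h_1$, and write $S=S(y,h)$. By John's lemma, $z+E\subset S\subset z+nE$ for a point $z$ and an ellipsoid $E$ centered at the origin. We denote by $E^\circ$ its polar. With $z':=x_0+\tau(z-x_0)$ we have $z'+\tau E\subset S\cap\overline B_r(x_0)$, and so
$$A:=z'+\tfrac\tau2E\subset\Omega\cap B_{2r}.$$

Take any $q\in\partial u(A)$, say $q\in\partial u(x_q)$ with $x_q\in A$. Then $|q|\le L$. For $\xi\in\frac\tau2E$ both $x_q$ and $x_q+\xi$ lie in $S$, so $(q-y)\cdot\xi\le h$. In other words,
\begin{equation}\label{polar}
\partial u(A)\subset y+\tfrac{2h}\tau E^\circ.
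\end{equation}
Consider
$$\varphi(x):=u(x)-u(x_q)-q\cdot(x-x_q)\ge0,\qquad S':=S(q,(\kappa+3)h)=\overline B_R\cap\{\varphi\le(\kappa+3)h\}.$$
Since $S-S\subset2nE$, it follows from \eqref{polar} that
\begin{equation}\label{phiS}
\varphi(x)\le h-(q-y)\cdot(x-x_q)\le\kappa h\qquad\forall\,x\in S.
\end{equation}
Thus $x_0\in S\subset S'$, and extremality yields $w(S')^N|S'|\le\Lambda\,w(S)^N|S|$. Both factors are monotone under inclusion, so
\begin{equation}\label{comparable}
|S'|\le\Lambda|S|,\qquad w(S')\le\Lambda^{1/N}w(S).
\end{equation}
The convex set $S'$ contains $z+E$ and has volume at most $\Lambda n^n|E|$. Therefore $S'-S'\subset C_3E$, with $C_3$ depending only on $n$ and $\Lambda$. In particular $S'\subset z'+C_3E$, and a bounded number of applications of the doubling property at $z'$ gives
$$0<\mu(S')\le C_4\,\mu(A).$$

Now let $K:=\gamma hE^\circ$, where $\gamma:=\min\{1/C_3,\,c_1\rho/n\}$. By \eqref{inball} we have $E\supset B_{c_1h/n}$. Hence, whatever the choice of $q$,
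\begin{equation}\label{K}
K\subset\overline B_\rho,\qquad|k\cdot(x-x')|\le h\quad\forall\,k\in K,\ x,x'\in S'.
\end{equation}
By \eqref{balance}, the set $Q:=\partial u(A)\cap\spt\nu$ has $\nu(Q)\ge\mu(A)$. Take a maximal family of points $q_i\in Q$ such that $q_i-q_j\notin K$ for $i\ne j$. The sets $q_i+K$ cover $Q$, while the sets $q_i+\frac12K$ are disjoint. By \eqref{polar} and a comparison of volumes, there are at most $C_5:=(1+\frac4{\tau\gamma})^n$ of them. So we can, and from now on do, fix $q\in Q$ such that
\begin{equation}\label{heavy}
0<\mu(S')\le C_4C_5\,\nu(q+K).
\end{equation}

\step{Step 4: sweeping the ellipsoid inwards.}
Fix an integer $J>C_0C_4C_5$, set $D:=2R(\kappa+1)$ and $M:=4^JD$, and choose $N\ge n+1$ so large that
$$\Lambda^{1/N}-1\le c_0/M.$$
By \eqref{width} there is $e\in\mathcal E_q$ with $d:=w_e(S)\ge c_0w(S)$. Put
$$t_j:=4^jDh/d,\qquad j=0,\dots,J.$$
If $t_J>\rho$, then \eqref{claim} holds with $C_2:=M/(c_0\rho)$. We assume that $t_J\le\rho$ and derive a contradiction.

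Let $\bar x$ maximize $e\cdot x$ over $S$. Each term of $w$ is monotone under inclusion, so \eqref{comparable} gives
\begin{equation}\label{stall}
e\cdot(x-\bar x)\le w_e(S')-w_e(S)\le w(S')-w(S)\le\frac dM=\frac h{t_J}\qquad\forall\,x\in S'.
\end{equation}
We claim that
\begin{equation}\label{tube}
\partial u^*\bigl(q+K+[t_0,t_J]e\bigr)\subset S'.
\end{equation}
Let $k\in K$ and $t\in[t_0,t_J]$. The points of $\partial u^*(q+k+te)$ minimize
$$\psi(x):=\varphi(x)-(k+te)\cdot(x-\bar x),$$
and $\psi(\bar x)\le\kappa h$ by \eqref{phiS}. It therefore suffices to show that the convex set $P:=\{\psi\le\kappa h\}$ is contained in $S'$.

If $x\in P\cap S'$, then \eqref{K} gives
$$0\le\varphi(x)\le(\kappa+1)h+t\,e\cdot(x-\bar x).$$
This has two consequences. First, $\varphi(x)\le(\kappa+2)h\le1$ by \eqref{stall}. Second,
$$e\cdot(x-\bar x)\ge-\frac{(\kappa+1)h}{t_0}=-\frac d{2R}\ge-1.$$
As $e\cdot\bar x\ge e\cdot x_0\ge-1$, we may apply \eqref{coercive}, and we obtain
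$$\rho|x|\le C_0+\varphi(x)+u(x_q)-q\cdot x_q\le C_0+1+C_1<\rho R.$$
So both inequalities defining $S'$ are strict at every point of $P\cap S'$. Since $\varphi$ is finite and continuous on each segment contained in $P$, such a segment starting at $\bar x$ cannot leave $S'$. This proves \eqref{tube}.

The sets $K_j:=q+K+[t_j,2t_j]e$, $0\le j<J$, are pairwise disjoint. Otherwise $se\in2K$ for some $s\ge2t_0$, and \eqref{K} would give $sd\le2h$, whereas $2t_0d=2Dh>2h$. Combining \eqref{cone}, \eqref{balance}, \eqref{tube} and \eqref{heavy}, we conclude that
$$0<J\,\nu(q+K)\le C_0\sum_{j=0}^{J-1}\nu(K_j)\le C_0\,\mu(S')\le C_0C_4C_5\,\nu(q+K).$$
This contradicts the choice of $J$, and \eqref{claim} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{key} applies whenever $\overline B_{2r}(a)\subset X$ and $r\le1$. In this case every subgradient at a point of $B_r(a)$ lies in $\overline B_L$, so (i) follows by a finite covering.

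Let $Y$ be convex, and take $\overline B_r(x_0)\subset X$ and $y_0\in\partial u(x_0)$. By strict convexity, for $y$ close to $y_0$ the minimum of $u(x)-y\cdot x$ over $\overline B_r(x_0)$ is attained in the open ball. Hence $\partial u$ maps open subsets of $X$ to open sets, and \eqref{closure} improves to $\partial u(X)\subset Y$. Distinct points of $X$ have disjoint subdifferentials, so
\begin{equation}\label{exact}
\nu(\partial u(A))=\mu(A)\qquad\text{for every compact }A\subset X.
\end{equation}
If $B\subset\subset X$ is a ball, then $\partial u(\overline B)$ is a compact subset of $Y$. By \eqref{standing} and \eqref{exact}, $\mathscr M_u$ is comparable to the Lebesgue measure in $B$, with density $F/G(\nabla u)$. Now (R1) gives the regularity in (ii). The map $T$ is continuous, injective and open, and $\nu(T(X))=1$. If $X=\R^n$, then $T(X)=Y$ because $\partial u^*(y)\ne\emptyset$ for every $y\in Y$.

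Under the assumptions of (iii), $F/G(\nabla u)$ is locally H\"older continuous, so $u\in C^2(X)$ by (R1). Repeated use of (R1) then gives $u\in C^{k+2,\beta}_{\rm loc}(X)$. Since $\det D^2u>0$, the inverse function theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
We prove (i) in Step 1 and (ii) in the remaining steps.

\step{Step 1: H\"older continuity.}
Let $v:=u^*$ on $\overline Y$ and $v:=+\infty$ elsewhere. The interior of $\dom(v)$ is $Y$. By \eqref{closure}, $x\in\partial v(y)$ whenever $x\in X$ and $y\in\partial u(x)$. Consequently \eqref{balance} holds with $(v,\nu,\mu)$ in place of $(u,\mu,\nu)$, and $\nabla v\in X$ a.e.\ in $Y$. If $X\subset B_L$, then $v$ is $L$-Lipschitz on $Y$, and Proposition \ref{key} applies to $v$ at every $a\in\overline Y$. Covering $\overline Y\cap\overline B_R$ by finitely many balls, we get
$$(x'-x)\cdot(y'-y)\ge v(y')-v(y)-x\cdot(y'-y)\ge c|y'-y|^N$$
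for $x,x'\in X$, $y\in\partial u(x)\cap B_R$ and $y'\in\partial u(x')\cap B_R$. Taking $x=x'$ shows that $u$ is differentiable in $X$, and (i) follows with exponent $\alpha=1/(N-1)$.

Assume from now on the hypotheses of (ii). By Lemma \ref{examples}, $\mu$ satisfies the cone condition. Also $\nu$ is locally doubling, because convexity gives $|2E\cap Y|\le2^n|E\cap Y|$ for $E$ centered in $\overline Y$. Hence $u\in C^{1,\alpha}(\overline X)$.

\step{Step 2: the boundary layer.}
Theorem \ref{main} applies too. So $u\in W^{2,1}_{\rm loc}(X)$ and, by \eqref{exact}, $\lambda_1\,dx\le\mathscr M_u\le\lambda_2\,dx$ in all of $X$. Enlarge $L$ so that $L\ge1$ and $X\cup Y\subset B_L$. We redefine $u$ outside $X$ as the supremum of its tangent planes at points of $X$. Then $u$ is $L$-Lipschitz on $\R^n$, and its graph contains no line because $T(X)$ is open.

Testing $\Delta u=\operatorname{div}(T-T(x))$ against a cutoff function and using Step 1, we find
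\begin{equation}\label{morrey}
\int_{B_s(x)}|D^2u|\le Cs^{n-1+\alpha}\qquad\text{whenever }B_{2s}(x)\subset X.
\end{equation}
Since $\partial X$ is Lipschitz, the set $\{x\in X:s<\dist(x,\partial X)\le2s\}$ is covered by $Cs^{1-n}$ balls of radius $s/2$ centered in it. For small $\delta>0$ let $X_\delta:=\{x\in X:\dist(x,\partial X)>4n\delta\}$. Summing over dyadic values of $s$ gives
\begin{equation}\label{layer}
\int_{X\setminus X_\delta}|D^2u|\le C\delta^\alpha.
\end{equation}

\step{Step 3: points where $u$ is almost affine on a segment.}
As in the work of Mooney \cite{Mo}, we treat separately the points where strict convexity is weak. Set $h:=\delta^{1+2/\alpha}\le\delta^3$ and
$$Z:=\bigl\{x\in X_\delta:\ u(x+\xi)+u(x-\xi)-2u(x)\le2h\ \text{ for some $\xi$ with }|\xi|=\delta\bigr\}.$$
Let $x\in Z+B_h$ and $y:=T(x)$. The second difference at $x$ is at most $h':=(2+4L)h$ for some $\xi$ with $|\xi|=\delta$. By convexity,
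$$u(x+\xi)-u(x)-y\cdot\xi\le h'.$$
Consider the $L$-Lipschitz convex function $\tilde v(p):=\max_{x'\in\overline X}(x'\cdot p-u(x'))$ on $\R^n$. The function $f(\eta):=\tilde v(y+\eta)-\tilde v(y)-x\cdot\eta$ is convex, nonnegative, and vanishes at $0$. The choice $x'=x+\xi$ shows that $f(\eta)\ge\xi\cdot\eta-h'$. Thus, with $s:=2h'/\delta$, we have $\sup_{B_s}f\ge\delta s/2$.

Since $f$ is nonnegative and subharmonic, its mean over $\partial B_{2s}$ is at least $c\delta s$. By convexity its radial derivative at $\eta$ is at least $f(\eta)/|\eta|$, and the divergence theorem gives
$$\Delta\tilde v\bigl(B_{3s}(y)\bigr)\ge c\,\delta s^{n-1}.$$
On the other hand $\Delta\tilde v(B_{L+1})\le C$. So a disjoint family of such balls has at most $C\delta^{-1}s^{1-n}$ members, and taking a maximal one we obtain
$$|Z+B_h|\le C\,|T(Z+B_h)|\le Cs/\delta\le Ch/\delta^2.$$
It follows that $Z$ is covered by $Ch^{1-n}\delta^{-2}$ balls of radius $2h$ centered in $Z$. By \eqref{morrey},
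\begin{equation}\label{flat}
\int_Z|D^2u|\le Ch^\alpha\delta^{-2}=C\delta^\alpha.
\end{equation}

\step{Step 4: the remaining points.}
Let $x\in X_\delta\setminus Z$. Since $u$ is finite on $\R^n$ and its graph contains no line, there is an affine function $\ell$ with $\ell(x)=u(x)+h$ such that $S:=\{u<\ell\}$ is bounded and has barycenter $x$ (see \cite{C92b} or \cite[Section 2]{JS}). In particular, $x+\xi\in S$ implies $x-\xi/n\in S$. If this happened with $|\xi|\ge n\delta$, both points $x\pm\delta\xi/|\xi|$ would lie in $S$, and $x$ would belong to $Z$. Also $|\nabla\ell|\le L$, because $u-\ell$ attains its minimum. Therefore
$$B_{h/(2L)}(x)\subset S\subset B_{n\delta}(x)\subset\subset X.$$

Take an affine map $\mathcal A$ with $B_1\subset\mathcal A(S)\subset B_n$. The linear parts of $\mathcal A$ and $\mathcal A^{-1}$ have norm at most $C/h$. Since $x$ is the barycenter, the image of $x+\frac12(S-x)$ lies at distance at least $c(n)$ from $\partial\mathcal A(S)$. We apply (R2) to $|\det\mathcal A|^{2/n}(u-\ell)\circ\mathcal A^{-1}$ and scale back. This bounds the integral of $|D^2u|^{1+\epsilon_0}$ over $B_{h/(4L)}(x)$ by a constant times a fixed negative power of $h$. Covering $X_\delta\setminus Z$ by $Ch^{-n}$ such balls, we get
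\begin{equation}\label{good}
\int_{X_\delta\setminus Z}|D^2u|^{1+\epsilon_0}\le C\delta^{-m},
\end{equation}
with $C$ and $m>0$ independent of $\delta$.

\step{Step 5: higher integrability.}
By \eqref{layer}, \eqref{flat} and \eqref{good}, for all $t>0$ and all small $\delta$,
$$\int_{X\cap\{|D^2u|>t\}}|D^2u|\le C\delta^\alpha+C\delta^{-m}t^{-\epsilon_0}.$$
For large $t$ choose $\delta=t^{-\epsilon_0/(\alpha+m)}$. The right-hand side becomes $Ct^{-\epsilon_1}$, where $\epsilon_1:=\alpha\epsilon_0/(\alpha+m)$. Multiplying by $t^{\epsilon-1}$ and integrating in $t$, we conclude that $D^2u\in L^{1+\epsilon}(X)$ for $0<\epsilon<\epsilon_1$.
\end{proof}

It remains to justify the list of examples.

\begin{proof}[Proof of Lemma \ref{examples}]
Case (a3) is immediate. For (a1) and (a2), let $A\subset X$ be compact, and choose $\delta>0$ with $A+\overline B_\delta\subset X$. We first note that
\begin{equation}\label{rays}
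\int_0^{2R}F(x_0+t\theta)\,dt\le C\qquad\text{for }x_0\in A\text{ and a.e. }\theta\in\mathbb S^{n-1}.
\end{equation}
This is clear in case (a1). In case (a2), let $t_*$ be the minimum of $2R$ and the time at which the ray leaves $X$. The distance to $\partial X$ is concave in $X$, so it is at least $\delta(1-t/t_*)$ at $x_0+t\theta$ for $t<t_*$. The integral is then at most $2R\delta^{-1}\int_0^\delta\omega$.

For $0<\varrho\le R$ we deduce that
$$\int_0^{2\varrho}F(x_0+t\theta)\,t^{n-1}dt\le C\varrho^n\le C'\int_0^\varrho F(x_0+t\theta)\,t^{n-1}dt.$$
The first inequality follows from \eqref{standing} if $2\varrho\le\delta$, and from \eqref{rays} otherwise. The second follows from \eqref{standing} by integrating only up to $\min\{\varrho,\delta\}$. Now let $\varrho=\varrho(\theta)$ be the radial function of an ellipsoid $E\subset B_R$ centered at $x_0$. Integration in $\theta$ gives $\mu(2E)\le C'\mu(E)$.

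We turn to the cone condition. It holds at $p$ as soon as
\begin{equation}\label{monotone}
G(y+te)\ge c\,G(y)
\end{equation}
for a.e.\ $y$ near $p$, all small $t>0$, and all $e$ in a nonempty open set of directions. For $p\in Y$ this follows from \eqref{standing}, so let $p\in\partial Y$. In case (b1), \eqref{monotone} holds because near $p$ the set $Y$ is the epigraph of a Lipschitz function.

If $Y$ is convex, fix a ball $B\subset\subset Y$ and let $b$ be the distance from $p$ to its center. There is a nonempty open set $\Gamma$ of directions such that $y+be\in B$ for all $e\in\Gamma$ and all $y$ near $p$. In case (b2), for $0<t<b$ we obtain
$$G(y+te)\ge\min\{G(y),\inf\nolimits_BG\}\ge c\,G(y).$$
In case (b3), let $E$ be a small ellipsoid centered at a point $q\in\overline Y$ near $p$, and let $e\in\Gamma$ and $0<t<b/2$. The convex set $W:=E+[t,2t]e$ is symmetric about $q':=q+\frac32te\in\overline Y$, and $E\subset q'+3(W-q')$. By John's lemma there is an ellipsoid $E'$ centered at $q'$ with $E'\subset W\subset nE'$. Hence $\nu(E)\le\nu(3nE')\le C\nu(E')\le C\nu(W)$.
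\end{proof}

\begin{rem}\label{plane}
Parts (ii) and (iii) of Theorem \ref{main} use only \eqref{standing}, the convexity of $Y$, and the strict convexity of $u$. If $n=2$ and $G\in L^\infty(Y\cap B_R)$ for all $R$, then \eqref{balance} bounds $\mathscr M_u$ from below locally in $X$, and strict convexity follows from \cite[Theorem 2.19]{F}, as in \cite{CF}. So in this case (ii) and (iii) need no further hypothesis on the measures.
\end{rem}

\begin{rem}
Suppose that $X$ is unbounded, that $\mu$ satisfies the cone condition, and that $\nu$ is doubling inside $Y$. Theorem \ref{main}(i), applied to $u^*$, still shows that $T$ is uniformly H\"older continuous on $T^{-1}(Y')$ for every $Y'\subset\subset Y$. In particular Theorem \ref{global}(i) holds for unbounded $X$ when $Y=\R^n$. For other targets our proof uses the boundedness of $X$ to control $\nabla u^*$ near $\partial Y$, and we do not know whether a local version holds without it.
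\end{rem}

\appendix

\section{Three counterexamples}

Throughout the appendix $n\ge3$, and points are written as $x=(x',x_n)\in\R^{n-1}\times\R$.

\step{The growth of $F$ at the boundary.}
We refine the Pogorelov-type example in the appendix of \cite{CF}. Let $\omega$ be positive and nonincreasing, with $\int_0^1\omega=\infty$. We may replace $\omega(t)$ by $\min\{\omega(t),1/t\}$, whose integral still diverges. Indeed, either the two functions agree near $0$, or the minimum has integral at least $1$ over arbitrarily small intervals $(0,t)$. Define
$$g(t):=1+\int_{|t|}^1\int_0^s\omega(1-\sigma)\,d\sigma\,ds,\qquad|t|<1.$$
Then $g\ge1$ is bounded and concave, and $g':(-1,1)\to\R$ is a locally Lipschitz bijection. On $X:=\R^{n-1}\times(-1,1)$ set
$$u(x):=|x'|^\gamma g(x_n)^{1-\gamma},\qquad\gamma:=2-\frac2n.$$
This function is convex, because $(a,b)\mapsto a^\gamma b^{1-\gamma}$ is convex, increasing in $a$ and decreasing in $b$. For $x'\ne0$ and $\varrho:=|x'|/g(x_n)$,
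$$\nabla u=\Bigl(\gamma\varrho^{\gamma-1}\frac{x'}{|x'|},\ (1-\gamma)\varrho^\gamma g'(x_n)\Bigr),\qquad\det D^2u=\gamma^{n-1}(\gamma-1)^2\,\frac{\omega(1-|x_n|)}{g(x_n)^{n-1}}\quad\text{a.e.}$$
So $\nabla u$ is a locally Lipschitz bijection from $X\cap\{x'\ne0\}$ onto $\{y'\ne0\}$. Let $Y=\R^n$, let $G$ be a Gaussian density, and put $F:=G(\nabla u)\det D^2u$. Then \eqref{standing} holds and $\nabla u$ transports $F$ to $G$. If the variance of $G$ is large, then $F\le\omega(\dist(\cdot,\partial X))$. Yet $u$ vanishes on the segment $X\cap\{x'=0\}$.

\step{A continuous target density vanishing at one boundary point.}
On $\R^n$ consider
$$v(y):=v_0(y)+|y|^{5n},\qquad v_0(y):=\sqrt{\phi(y')^2+y_n^2},\qquad\phi(y'):=|y'|^5.$$
The function $v_0$ is convex, and smooth away from $0$. In $B_1\setminus\{0\}$ we have $|D^2v_0|\le C/v_0\le C|y|^{-5}$ and, for $y'\ne0$,
$$\det D^2v_0=\Bigl(\frac\phi{v_0}\Bigr)^{n+2}\,\frac{\det D^2\phi}\phi\le C|y'|^{3n-8}.$$
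Therefore $\det D^2v=\det D^2v_0+O(|y|^3)$ tends to zero at the origin, while it is positive elsewhere.

Since $v$ is strictly convex and superlinear, $u:=v^*$ belongs to $C^1(\R^n)$. Let $\Sigma:=\partial v(0)=\{0\}\times[-1,1]$. The map $\nabla v$ is a diffeomorphism from $\R^n\setminus\{0\}$ onto $\R^n\setminus\Sigma$, with inverse $\nabla u$, and it preserves the sign of the last coordinate. Set
$$X:=\{x:x_n>0,\ |\nabla u(x)|<1\},\qquad Y:=B_1\cap\{y_n>0\}.$$
Then $X$ is open and bounded, and $\nabla u$ transports the uniform measure on $X$ to the density $G:=|X|^{-1}\det D^2v$ on $Y$. This density extends continuously to $\overline Y$ and vanishes there only at the origin. However, $\nabla u$ sends the whole segment $\{0\}\times(0,1]\subset X$ to $0\in\partial Y$.

\step{A domain with H\"older boundary.}
We use a Lipschitz variant of Pogorelov's example, of the type introduced by Caffarelli \cite{C93}. On the cylinder $Y:=\{|y'|<1,\ |y_n|<1/3\}$ let
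$$v(y):=|y'|+V(|y'|,y_n),\qquad V(r,t):=r^{n/2}(1+t^2).$$
For $r>0$ and $|t|\le1/3$ we have $V_r>0$, $V_{rr}>0$, and
$$\det D^2V=\frac n2\,r^{n-2}\bigl(n-2-(n+2)t^2\bigr)>0.$$
Hence $v$ is convex, and on $Y\cap\{y'\ne0\}$ the function
$$\det D^2v=\frac n2\,(1+V_r)^{n-2}\bigl(n-2-(n+2)y_n^2\bigr)$$
is bounded away from zero and infinity. The map $\nabla v$ is a diffeomorphism of this set onto
$$X:=\{x:(|x'|-1,x_n)\in U\},\qquad U:=\nabla V\bigl((0,1)\times(-\tfrac13,\tfrac13)\bigr).$$
Its inverse $T$ is the Brenier--McCann map from the uniform measure on $X$ to the density $|X|^{-1}\det D^2v$ on $Y$.

To describe $X$, observe that
$$V_t=\theta(t)\,V_r^{\,n/(n-2)},\qquad\theta(t):=2t\Bigl(\frac n2(1+t^2)\Bigr)^{-n/(n-2)},$$
where $\theta$ is odd and strictly increasing on $[-\frac13,\frac13]$. So, near the sphere $\Sigma:=\{|x'|=1,\ x_n=0\}$, the set $X$ coincides with $\{|x'|>1+c|x_n|^{1-2/n}\}$ for some $c>0$. Away from $\Sigma$ it is locally diffeomorphic to the cylinder, up to the boundary. Thus $X$ is a bounded domain of class $C^{0,1-2/n}$.

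The last component of $T(x)$ is $\theta^{-1}\bigl(x_n(|x'|-1)^{-n/(n-2)}\bigr)$, which takes every value in $(-\frac13,\frac13)$ arbitrarily close to each point of $\Sigma$. Hence $T$ has no continuous extension to $\overline X$. In the opposite direction, the potential $v$ of the transport from $Y$ to $X$ vanishes on the axis of the cylinder, so it is not strictly convex.

\end{document}
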